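# Ground state energy of uniaxial ferromagnetic plates for all anisotropies and all fields below saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full micromagnetic energy of a plate whose easy axis and applied field are normal to its faces. We determine the scaling of the minimal energy for every thickness, every quality factor and every field below saturation. This removes the restrictions on these parameters in the scaling law of Knüpfer and Muratov, and adds a third regime to their two. The main step is the construction of branched needle patterns that have unit length, carry no magnetic charge and achieve the optimal scaling. For thick plates we also identify the leading order constant, for every quality factor and every field. This justifies the $\mu^*$-correction to the minimal energy without assumptions on the minimizers. Finally, we locate, up to a universal factor in its distance from saturation, the field at which the uniform state stops being the ground state.

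**Contents.** 1. Introduction. 2. Physical model. 3. Scaling of the energy. 4. Reduced energy and the leading order constant. 5. Transition from the saturated state.

## 1 Introduction

A ferromagnetic plate magnetized along its normal carries costly magnetic poles on both faces. If the normal is the easy axis, a thick plate removes these poles by splitting into domains that become finer towards the faces [9]. How flux passes between the domains depends on the quality factor $Q$, the ratio of anisotropy to magnetostatic energy density. In hard materials ($Q\gg1$) the stray field carries the flux. In soft materials ($Q\ll1$) the magnetization turns away from the easy axis and carries the flux itself. A field along the axis shrinks the domains opposed to it, until only thin needles remain.

At zero field, the energy scaling of such patterns was established by Choksi and Kohn [4] and by Choksi, Kohn and Otto [5], following Kohn and Müller [12]. Otto and Viehmann [14] proved that a leading order constant exists at zero field in the limit $Q\to\infty$. Local energy bounds for their limit model are due to Viehmann [17] and to Ried and Román [15].

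Applied fields were treated by Knüpfer and Muratov [10], using ideas developed for superconductors in [3]. Let $\varepsilon$ be the dimensionless wall energy, let $\lambda$ be the relative distance of the field from saturation, and put $\gamma=Q/(1+Q)$. They showed that the energy per unit area scales as $\min\{\lambda^2,\gamma^{1/3}\varepsilon^{2/3}\lambda|\ln\lambda|^{1/3}\}$, provided
$$\varepsilon\ll1,\qquad\lambda\ll1,\qquad\lambda\lesssim\gamma^2|\ln\lambda|^2. \tag{1.1}$$
For soft materials, the last condition leaves only a narrow window of fields. They also justified the $\mu^*$-method of [18], according to which finite anisotropy simply weakens the magnetostatic interaction by the factor $\gamma$. That result [10, Theorem 4.1] assumes pointwise smallness conditions which are not verified for minimizers. The shape of a single needle in a sharp interface model was later found in [11].

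The difficulty with soft materials is that, as $Q\to0$, the condition $\nabla\cdot m=0$ becomes a constraint in addition to $|m|=1$. Under axial symmetry both can be met by adjusting the azimuthal component, as observed by Arrott, Heinrich and Aharoni [2]. A lattice of needles exchanging flux has no such symmetry. Székelyhidi and Ziener [16] recently constructed charge-free unit fields in general smooth bodies by Nash–Moser iteration, and left their energetic optimality open.

### Main results

Let $\bar{\mathcal E}$ be the minimal energy per unit area, and let $\Lambda=1+|\ln\lambda|$. In Section 3 we prove that for all $\varepsilon>0$, $Q>0$ and $0<\lambda\le1$,
$$\bar{\mathcal E}\ \sim\ \min\big\{\lambda^2,\ \gamma\lambda,\ \gamma^{1/3}\varepsilon^{2/3}\lambda\Lambda^{1/3}\big\}, \tag{1.2}$$
with universal constants (Theorem 3.1). None of the conditions (1.1) is needed. The middle term is new and is attained by a uniformly canted state. It is the smallest of the three when $Q\lesssim\lambda$ and $\varepsilon/Q\gtrsim\Lambda^{-1/2}$, which includes plates much thicker than a domain wall. The upper bound rests on exactly charge-free branched patterns (Theorem 3.2).

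In Section 4 we show that there is one function $f$, independent of the material, such that in thick plates
$$\frac{\text{Energy}}{\text{Area}}\ \simeq\ f(\lambda)\left(\frac{2\pi LAK^2M_s^2}{K+4\pi M_s^2}\right)^{1/3} \tag{1.3}$$
(Theorem 4.1; the physical parameters are defined in Section 2). This holds for every $\lambda\in(0,1]$, uniformly for $Q$ bounded away from zero. It extends the asymptotics of [14] to all fields and all quality factors, and proves the $\mu^*$-correction for the minimal energy unconditionally. We characterize $f$ variationally but do not compute it. Uniformity of (1.3) as $Q\to0$ is proved only for the lower bound.

In Section 5 we show that the saturated state is the unique minimizer for $\lambda<\lambda_c$ and is not a minimizer for $\lambda>\lambda_c$, where
$$\lambda_c\ \sim\ \lambda_*:=\min\Big\{\gamma,\ \gamma^{1/3}\varepsilon^{2/3}\ln^{1/3}\Big(2+\frac1{\gamma\varepsilon^2}\Big)\Big\} \tag{1.4}$$
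(Theorem 5.1). The rigorous result in [10] concerns the point where the scaling changes, whereas (1.4) concerns exact minimality.

### Structure of the paper and notations

Section 2 sets up the model. Sections 3, 4 and 5 prove (1.2), (1.3) and (1.4), respectively.

The easy axis is $e_1$, and points and vectors are split as $x=(x_1,x_\perp)$. We call $x_1$ vertical and $x_\perp$ horizontal. We write $X\lesssim Y$ if $X\le CY$ with a universal constant, $X\sim Y$ if $X\lesssim Y\lesssim X$, and $X\simeq Y$ if $X/Y\to1$. Norms without a subscript are $L^2$ norms.

## 2 Physical model

*Parameters:* We use the setting of [10]. The plate has thickness $L$, exchange constant $A$, anisotropy constant $K$ and saturation magnetization $M_s$. The applied field is $H_{\rm ext}e_1$. Put
$$Q=\frac K{4\pi M_s^2},\qquad\varepsilon=\frac{\sqrt{AK}}{2\pi M_s^2L},\qquad\lambda=1-\frac{H_{\rm ext}}{4\pi M_s},\qquad w=\frac\varepsilon{2Q}.$$
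Lengths are measured in units of $L$ and energies in units of $2\pi M_s^2L^3$. Then $w$ is the wall width. The dimensional parameters will not appear again.

*Energy:* Let $T=\mathbb R^2/\ell\mathbb Z^2$ and $\Omega=(0,1)\times T$. For $m\in H^1(\Omega;\mathbb S^2)$, the micromagnetic energy, normalized as in [10], is
$$\mathcal E[m]=QF_w[m]+\int_{\mathbb R\times T}|v|^2,\qquad F_w[m]=\int_\Omega\big(w^2|\nabla m|^2+|m_\perp|^2\big).$$
Here $v=-\mathbb P\big[(m-(1-\lambda)e_1)\chi_\Omega\big]$, and $\mathbb P$ is the orthogonal projection of $L^2(\mathbb R\times T;\mathbb R^3)$ onto curl-free fields. Thus
$$\nabla\cdot\big((m-(1-\lambda)e_1)\chi_\Omega+v\big)=0. \tag{2.1}$$
We set $\bar{\mathcal E}=\ell^{-2}\inf\mathcal E$ and $u=1-m_1\in[0,2]$, so that $|m_\perp|^2=u(2-u)$. Since $|\nabla m_1|\le|m_\perp||\nabla m|$, Young's inequality gives the pointwise bounds
$$Q\big(w^2|\nabla m|^2+|m_\perp|^2\big)\ge\varepsilon|\nabla u|,\qquad Q|m_\perp|^2+|v_\perp|^2\ge\gamma|m_\perp+v_\perp|^2. \tag{2.2}$$

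*Charge-free states:* We call $m$ charge-free if $\nabla\cdot m=0$ in $\Omega$ and $m_1=1-\lambda$ on $\partial\Omega$. In that case $v=0$. An example is the *canted state*, a constant $m$ with $m_1=1-\lambda$, for which $F_w\le2\lambda\ell^2$. The *saturated state* $m=e_1$ has energy $\lambda^2\ell^2$.

## 3 Scaling of the energy

We only require that the artificial period $\ell$ be large enough to hold one cell of the pattern. Put $\ell_*(\lambda)=(\varepsilon/\gamma)^{1/3}\lambda^{-1/2}\Lambda^{-1/3}$, which is decreasing in $\lambda$.

**Theorem 3.1.** *For all $\varepsilon,Q>0$, $\lambda\in(0,1]$ and $\ell\ge\ell_*(\lambda)$, the scaling law (1.2) holds. The lower bound holds for every $\ell>0$.*

The upper bound, for both soft and hard materials, follows from the next result.

**Theorem 3.2.** *Let $w>0$, $\lambda\in(0,1]$ and $\ell\ge w^{1/3}\lambda^{-1/2}\Lambda^{-1/3}$. There is a charge-free Lipschitz map $m:\Omega\to\mathbb S^2$ with*
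$$F_w[m]\lesssim\ell^2w^{2/3}\lambda\Lambda^{1/3}.$$

### 3.1 Preliminaries

We often use Glaeser's inequality, a consequence of Taylor's formula: if $g\ge0$ and $|\nabla^2g|\le M$ on $\mathbb R^n$, then $|\nabla g|^2\le2Mg$. In particular, $\sqrt g$ has Lipschitz constant at most $\sqrt M$.

Let $\mathcal E(t)$ be the integral of the energy density over the slice $\{t\}\times T$. By (2.1), the slice integral of $(\lambda-u)\chi_\Omega+v_1$ is constant in $t$. It is also square integrable, so it vanishes. Writing a bar for slice averages, we get for a.e. $t\in(0,1)$
$$\mathcal E(t)\ge\ell^2\max\big\{(\bar u-\lambda)^2,\ Q\,\overline{u(2-u)},\ \varepsilon\,\overline{|\nabla_\perp u|}\big\}. \tag{3.1}$$

The first lemma is a version of the transition estimate in [10].

**Lemma 3.3.** *Let $\lambda\in[0,1]$. For a.e. $t\in(0,1)$ and all $\psi\in H^1(T)$,*
$$\Big|\int_T(u(t,\cdot)-\lambda)\psi\Big|^2\lesssim\big(\mathcal E[m]+\mathcal E(t)\big)\big(\|\psi\|^2+\gamma^{-1}\|\nabla\psi\|^2\big).$$

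*Proof.* Let $B$ be the divergence-free field in (2.1). The function $t\mapsto\int_TB_1\psi$ has derivative $\int_TB_\perp\cdot\nabla\psi$, and $\gamma\|B_\perp\|^2\le\mathcal E$ by (2.2). Its mean over $(-1,0)$ is at most $\mathcal E^{1/2}\|\psi\|$ in modulus. It remains to use $u-\lambda=v_1-B_1$ in $\Omega$. ∎

The second lemma is the branching pattern of [12], with a variable volume fraction. Put $z(t)=\min\{t,1-t\}$.

**Lemma 3.4 (Stripes).** *Let $\phi\in H^1((0,1);[0,1])$. There is $\chi:(0,1)\times\mathbb R\to\{0,1\}$, of period $1$ in the second variable and with $\lesssim z^{-2/3}$ jumps per period, such that $\Psi(t,y)=\int_0^y(\chi(t,\cdot)-\phi(t))$ has period $1$ and*
$$|\Psi|\lesssim z^{2/3},\qquad|\partial_t\Psi|\lesssim z^{-1/3}+|\phi'|.$$
*For constant $\phi$, the interfaces satisfy $|dy/dt|\lesssim z^{-1/3}$.*

*Proof.* Let $z_k=2^{-1-3k/2}$ for $k\ge0$. As $z$ decreases from $z_k$ to $z_{k+1}$, let $s$ increase linearly from $0$ to $1$. Set $\chi=1$ on the intervals of length $2^{-k}\phi(1-s/2)$ centered at $2^{-k}\mathbb Z$, and on those of length $2^{-k}\phi s/2$ centered at $2^{-k}(\mathbb Z+\frac12)$. These intervals do not overlap, and consecutive layers match. We have $|\Psi|\le2^{-k}\sim z^{2/3}$ and $|\partial_t\Psi|\lesssim2^{-k}(|s'|+|\phi'|)$. ∎

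The third lemma will remove a small error in the length constraint. Its proof uses an energy estimate of the kind familiar from positive symmetric systems, cf. [13].

**Lemma 3.5.** *Let $q[\phi]$ be a quadratic form in $(\phi,\nabla\phi)$ whose coefficients are bounded by $M$ in $C^4(\mathbb R^3/\mathbb Z^3)$. There is $\tau=\tau(M)>0$ such that, if $\|g\|_{H^4}\le\tau$, the equation*
$$\phi=g+q[\phi]$$
*has a solution with $\|\phi\|_{H^4}\le2\|g\|_{H^4}$ and $\operatorname{supp}\phi\subset\operatorname{supp}g$.*

*Proof.* We claim that $|(q[\phi],\phi)_{H^4}|\le C_M\|\phi\|_{H^4}^3$ for smooth $\phi$. Let $|\alpha|\le4$. The terms of $\partial^\alpha q[\phi]$ with five derivatives on one factor add up to $X\cdot\nabla\partial^\alpha\phi$, with $X$ linear in $(\phi,\nabla\phi)$. Tested against $\partial^\alpha\phi$, they give $-\frac12\int(\nabla\cdot X)|\partial^\alpha\phi|^2$, which is controlled because $H^4\subset C^2$. All other terms are bounded by $C_M|\nabla^i\phi||\nabla^j\phi|$ with $i,j\le4$ and $i+j\le6$. These are controlled in $L^2$, using $H^2\subset L^\infty$ and $H^1\subset L^4$. This proves the claim.

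Let $\Pi_n$ be the projection onto trigonometric polynomials of degree at most $n$. For small $\tau$, the map $\phi\mapsto\phi-\Pi_n(g+q[\phi])$ on this space points outwards on the sphere $\|\phi\|_{H^4}=2\|g\|_{H^4}$. By Brouwer's theorem it has a zero in the ball. A subsequence of these zeros converges in $C^2$ to a solution.

Outside $\operatorname{supp}g$, the equation and its gradient give $|\phi|+|\nabla\phi|\le C_M\|\phi\|_{C^2}(|\phi|+|\nabla\phi|)$. For small $\tau$ this forces $\phi=0$ there. ∎

### 3.2 Ansatz-free lower bound

We use the logarithmic test function of [3, 10]; see also [6]. Replacing $\ell$ by an integer multiple changes no quantity per unit area of a given $m$. We may therefore always assume that the radius $r$ below is less than $\ell/2$. Let $u_r$ denote the average of $u$ over discs of radius $r$.

**Lemma 3.6.** *Let $u\in W^{1,1}(T;[0,2])$ and $U=\int u>0$. Suppose that $\int u(2-u)\le U/4$ and $r\int|\nabla u|\le U/8$. For every $M\ge2$ there is a Lipschitz function $\psi:T\to[0,1]$ with*
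$$\int u\psi\ge\frac U2,\qquad\int\psi\le8M^2U,\qquad\int|\nabla\psi|^2\le\frac{4U}{r^2\ln M}.$$

*Proof.* Let $Z=\{u_r\ge\frac12\}$. On $\{u\le1\}$ we have $u\le u(2-u)$, and on $\{u>1\}\setminus Z$ we have $u\le2|u-u_r|$. Since $\int|u-u_r|\le U/8$, it follows that $\int_Zu\ge U/2$.

Take a maximal $2r$-separated subset of $Z$, say with $n$ points. The discs of radius $r$ around them are disjoint, so $n\pi r^2\le2U$. The discs of radius $2r$ cover $Z$. Around each point take the radial function that equals $1$ up to radius $2r$ and decreases logarithmically to $0$ at radius $2Mr$. Let $\psi$ be the maximum of these functions. Then $\int\psi\le4\pi M^2r^2n$ and $\int|\nabla\psi|^2\le2\pi n/\ln M$. ∎

**Proposition 3.7.** *The lower bound in (1.2) holds for all parameters.*

*Proof.* Suppose that $\ell^{-2}\mathcal E[m]$ is at most $c$ times the right side of (1.2), with $c$ small. Choose a slice with $\mathcal E(t)\le\mathcal E[m]$, and let $r=(\varepsilon/(\gamma\Lambda))^{1/3}$. By (3.1),
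$$|\bar u-\lambda|\le\sqrt c\,\lambda,\qquad\overline{u(2-u)}\le c\lambda,\qquad r\,\overline{|\nabla_\perp u|}\le c\lambda.$$
We claim that there is $\psi$ with
$$\int_T(u-\lambda)\psi\gtrsim\lambda\ell^2,\qquad\|\psi\|^2\lesssim\ell^2,\qquad\|\nabla\psi\|^2\lesssim\frac{\lambda\ell^2}{r^2\Lambda}.$$

If $\lambda\le1/128$, use Lemma 3.6 with $M=(32\lambda)^{-1/2}$. Then $\lambda\int\psi\le U/4$ and $\ln M\sim\Lambda$.

If $\lambda>1/128$, take $\psi=u_r-\lambda$. Then $|\psi|+r|\nabla\psi|\lesssim1$. Moreover $(u-\lambda)^2\ge\lambda^2-u(2-u)$, so $\overline{(u-\lambda)\psi}\ge\lambda^2-3c\lambda$.

This proves the claim. Lemma 3.3 now gives $\ell^{-2}\mathcal E[m]\gtrsim\min\{\lambda^2,\gamma r^2\lambda\Lambda\}$, with a constant independent of $c$. Since $\gamma r^2\Lambda=\gamma^{1/3}\varepsilon^{2/3}\Lambda^{1/3}$, this is a contradiction for small $c$. ∎

### 3.3 Charge-free constructions

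As in [3, 10], we use a lattice of needles refined by a factor of three in each generation. The new element is a weak twist of the magnetization between the rows of needles. It is small enough not to affect the energy scaling. Errors in the constraint $|m|=1$ will be moved into the twisted region and removed there.

**Needles.** Fix a smooth nondecreasing function $\Theta$ with $\Theta=0$ on $(-\infty,1]$ and $\Theta(s)+\Theta(3-s)=1$. For $R\ge0$ put
$$H_R(\rho)=\Theta\Big(\frac{\rho-R}w\Big),\qquad U_R=2(H_0-H_R),\qquad A:=\int_0^\infty U_R\,\rho\,d\rho=R^2+3wR.$$
In polar coordinates $(\rho,\varphi)$ around a vertical axis, the *straight needle of strength $A$* is
$$m=(1-U_R)e_1+\sqrt{U_R(2-U_R)}\,e_\varphi .$$
It equals $e_1$ for $\rho\le w$ and for $\rho\ge R+2w$. The thin unreversed core allows a needle to grow from nothing without a singularity.

**Twist.** Fix a smooth function $S_0\ge0$ of period $\frac13$ with $\int_0^1S_0^2=1$, which vanishes near $0$ and satisfies $S_0'(\frac16)>0$. Put $\theta(t)=\Theta(3t)$ and
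$$S(t,y_2)=(1-\theta(t))S_0(y_2)+\sqrt3\,\theta(t)S_0(3y_2).$$
Then $\int_0^1S^2dy_2\le3$. There is $d\in(0,\frac1{100})$ such that, for all $t$,
$$S=0\ \text{ if }\operatorname{dist}(y_2,\tfrac13\mathbb Z)\le4d,\qquad\partial_2S\ge d\ \text{ if }\operatorname{dist}(y_2,\tfrac16+\tfrac13\mathbb Z)\le4d. \tag{3.2}$$
Fix $\lambda_0\in(0,d^2)$ with $\lambda_0\max S^2\le\frac1{10}$. In this subsection we assume $\lambda\le\lambda_0$.

**States independent of $x_1$.** For a lattice spacing $a$ put
$$r=\lambda^{1/2}a,\qquad\mu=\lambda w/r,$$
and assume that $r/w\in\{1,3,9,\dots\}$. The state $m^a$ has a straight needle with $2\pi A=(\lambda-\mu)a^2$ at each point of $a\mathbb Z^2$. Outside the needles it is
$$m^a=\big(1-u,\,0,\,\sqrt{u(2-u)}\big),\qquad u=\mu S_0^2(x_2/a).$$
If $r\ge3w$ and $2\pi A\le r^2$, then $R+2w\le r<da$, so the needles do not meet the twist. If $r=w$, there are no needles. The state $m^a$ is divergence-free, and $u$ has mean $\lambda$.

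**Lemma 3.8 (Refinement).** *Let $N$ be a sufficiently large universal constant, let $r\ge3w$, and put $h=N\Lambda^{1/2}r^{3/2}w^{-1/2}$. There is a divergence-free Lipschitz map $m:[0,h]\times\mathbb R^2\to\mathbb S^2$ of horizontal period $a$ that equals $m^a$ near $x_1=0$ and $m^{a/3}$ near $x_1=h$. On each slice, the average of $w^2|\nabla m|^2+|m_\perp|^2$ is $\lesssim\mu$.*

*Proof.* The implied constants in this proof do not depend on $N$. We write $x_1=ht$ and $x_\perp=ay$. A prime denotes $d/dx_1$. Put
$$s=\frac rh=\frac1N\Big(\frac w{r\Lambda}\Big)^{1/2},\qquad b_0=N^{1/2}s.$$

*Step 1: Exact solutions around the needles.* A period cell contains nine sites $y^0=0,y^1,\dots,y^8$ of $\frac13\mathbb Z^2$. Give them the strengths
$$2\pi A_i(t)=p_i(t)\Big(\lambda-\mu\int_0^1S^2dy_2\Big)a^2,\qquad p_0=1-\tfrac89\theta,\quad p_1=\dots=p_8=\tfrac19\theta. \tag{3.3}$$
These interpolate between the strengths in $m^a$ and in $m^{a/3}$. We fix a site and drop the index.

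We have $0\le2\pi A\le r^2$, and all $t$-derivatives of $A/r^2$ are bounded. Glaeser's inequality gives $|A'|\lesssim s\sqrt A$. Since $2R+3w=\sqrt{4A+9w^2}$, we obtain
$$|R'|\lesssim s,\qquad|R''|\lesssim s^2/w.$$

Let $b=b_0\beta(t)$, where $\beta$ is a fixed smooth cutoff supported in $[\frac14,\frac34]$ and equal to $1$ on $[\frac13,\frac23]$. Then $b=b_0$ wherever $A$ varies. With $\kappa(\rho)=\min\{1,r/\rho\}$, define for $\rho\le a$
$$u=U_R+b^2\kappa^2H_R,\qquad m_1=1-u,\qquad m_\rho=\frac1\rho\int_0^\rho\partial_1u\;\tilde\rho\,d\tilde\rho,\qquad m_\varphi=\sqrt{u(2-u)-m_\rho^2}.$$
This is the ansatz of [2], and it is divergence-free. The extra term in $u$ makes room for the radial component, as we now check.

We have $\partial_1u=(2-b^2)R'\partial_\rho H_R+2bb'\kappa^2H_R$. The function $H_R$ is monotone, $\partial_\rho H_R$ vanishes for $\rho>r$, and $\rho^{-1}\int_0^\rho\kappa^2\tilde\rho\,d\tilde\rho\lesssim\kappa r\Lambda$. Hence
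$$|m_\rho|\lesssim\big(|R'|+b|b'|r\Lambda\big)\kappa H_R\lesssim N^{-1/2}b\kappa H_R,$$
where we used $|b'|r\Lambda\lesssim b_0s\Lambda\le N^{-3/2}$. On the other hand, $u\ge b^2\kappa^2H_R$ and $2-u\ge H_R$, so $u(2-u)\ge b^2\kappa^2H_R$. For large $N$ we therefore have
$$m_\rho^2\le\tfrac12u(2-u). \tag{3.4}$$

Let $W=\{\rho\le2w\}\cup\{R\le\rho\le R+2w\}$. We claim that
$$w|\nabla m|+|m_\perp|\lesssim\chi_W+b_0\kappa. \tag{3.5}$$
By (3.4), $m_\varphi$ is a Lipschitz function of $\sqrt{u(2-u)}$ and $m_\rho$. Also $m=e_1$ for $\rho\le w$, so derivatives of the polar frame contribute at most $|m_\perp|$. It remains to treat $u$, $\sqrt{u(2-u)}$ and $m_\rho$.

- Outside $W$, either $u=2$ or $u=b^2\kappa^2$. The bounds for the first two functions follow from $w\le r\le h$.
- In $W$, $u$ agrees with $U_R+b^2H_R$. This function of $(x_1,\rho)\in\mathbb R^2$ has values in $[0,2]$ and second derivatives $\lesssim w^{-2}$, so Glaeser's inequality applies.
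- For $m_\rho$ we use $\partial_\rho m_\rho=\partial_1u-m_\rho/\rho$ and $|\partial_1^2u|\lesssim(s/w)^2\chi_{[R,R+2w]}+(b_0\kappa/h)^2$. The latter gives $w|\partial_1m_\rho|\lesssim s^2\kappa\le b_0\kappa$.

This proves (3.5). The energy of the needle on a slice is thus $\lesssim wr+b_0^2r^2\Lambda\lesssim wr=\mu a^2$.

*Step 2: A divergence-free approximation.* Write
$$m=e_1+(\mu B_1,\mu^{1/2}B_\perp),\qquad\delta=\mu^{1/2}a/h\le1/N,\qquad\nabla_\delta=(\delta\partial_t,\nabla_y).$$
The two constraints become
$$\nabla_\delta\cdot B=0,\qquad G(B):=2B_1+\mu B_1^2+|B_\perp|^2=0.$$
We call a smooth function of $(t,y)$ *small* if it vanishes for $t\notin[\frac14,\frac34]$ and its $C^k$ norm is at most $C_kN^{-1/2}$ for every $k$, with $C_k$ universal.

The twist $B^{\rm tw}=(-S^2,0,S\sqrt{2-\mu S^2})$ satisfies $G=0$. Let $B^i$ be the rescaled field of Step 1 around $y^i$. We show that $B^i$ is small on the annulus $d\le|y-y^i|\le4d$. There $u=b^2\kappa^2$, and
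$$\int_0^\rho u\,\tilde\rho\,d\tilde\rho=\Big(1-\frac{b^2}2\Big)A+b^2I,\qquad I:=\int_0^r H_0\,\tilde\rho\,d\tilde\rho+r^2\ln\frac\rho r.$$
Consequently $m_\rho=b\kappa X$ and $m_\varphi=b\kappa\sqrt{2-b^2\kappa^2-X^2}$, where
$$X=\Big(1-\frac{b^2}2\Big)\frac{A'}{b_0r}+\frac{b'(2I-A)}r.$$
Both $X$ and $\mu^{-1/2}b\kappa=\beta(N\Lambda)^{-1/2}|y-y^i|^{-1}$ are small, and hence so is $B^i$.

Let $\zeta_i(y)$ be a cutoff equal to $1$ for $|y-y^i|\le3d$ and to $0$ for $|y-y^i|\ge4d$. By (3.3), the first component of $B^{\rm tw}+\sum\zeta_iB^i$ has slice mean $-\lambda/\mu-c(t)$, where
$$c(t)=\frac{b^2}{wr}\sum_i\Big(\int\zeta_i\kappa^2H_0\,dx_\perp-\pi A_i\Big).$$
The function $c$ is small, because $b_0^2r\Lambda/w=1/N$. Fix a smooth periodic function $\zeta_*(y)$ of mean $1$ that vanishes on the discs of radius $4d$, and put
$$\tilde B=B^{\rm tw}+\sum_i\zeta_iB^i+c\,\zeta_*e_1.$$
Then $g=\nabla_\delta\cdot\tilde B$ is small, has zero slice means, and vanishes on the discs of radius $3d$.

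The horizontal field $\nabla_y\Delta_y^{-1}g$ is small and has divergence $g$. In each disc of radius $3d$ it is the rotated gradient of a small function. We cut off that function and subtract its rotated gradient. This yields a small horizontal field with divergence $g$ that vanishes on the discs $D_i=\{|y-y^i|\le2d\}$. Subtracting it from $\tilde B$, we obtain a periodic field $B$ such that
$$\nabla_\delta\cdot B=0,\qquad B=B^i\text{ in }D_i,\qquad B-B^{\rm tw}\text{ is small outside the discs of radius }d. \tag{3.6}$$

*Step 3: Moving the error into the twisted region.* Put $\Gamma(\xi)=|\xi|^2/(1+\sqrt{1-\mu|\xi|^2})$. Near $B^{\rm tw}$, the equation $G(B)=0$ is equivalent to $B_1+\Gamma(B_\perp)=0$.

Let $E=B_1+\Gamma(B_\perp)$ outside the $D_i$, and $E=0$ inside. By (3.6), $E$ is smooth and small. Let $J$ be $B_\perp$ times a cutoff that equals $1$ outside the $D_i$ and vanishes near the discs of radius $d$.

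For each row $\bar y\in\frac13\mathbb Z$, consider on $|y_2-\bar y|\le\frac16$ the Cauchy problem
$$\partial_2\phi+\Gamma(J-\delta\,\partial_t\phi\,e_2)-\Gamma(J)+E=0,\qquad\phi=0\ \text{ on }\{y_2=\bar y\}. \tag{3.7}$$
This is a Hamilton–Jacobi equation with evolution variable $y_2$, space variable $t$ and parameter $y_3$. For $|\partial_t\phi|\le1$, its Hamiltonian is $O(N^{-1/2})$ in every $C^k$. The characteristic flow is therefore $O(N^{-1/2})$-close to the identity. For large $N$, the method of characteristics gives a smooth solution, periodic in $y_3$, which is $O(N^{-1/2})$ in every $C^k$.

A characteristic keeps $\phi=\partial_t\phi=0$ as long as it stays in a region where $E$ vanishes identically. The discs $D_i$ in this strip are centered on the row $y_2=\bar y$, so $\phi=0$ in them. For $t\notin[\frac14,\frac34]$ we have $E=J_2=0$. The characteristics there are lines of constant $t$, and again $\phi=0$. Thus $\phi$ is small.

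Let $\eta(y_2)$ be a cutoff supported in $|y_2-\bar y|<\frac16$ and equal to $1$ for $|y_2-\bar y|\le\frac16-d$. For each row we add to $B$ the field
$$\nabla_\delta\times(\eta\phi\,e_3)=\big(\partial_2(\eta\phi),\,-\delta\partial_t(\eta\phi),\,0\big).$$
The new field, still called $B$, satisfies (3.6). By (3.7), $G(B)=0$ outside
$$\Sigma=\big\{\tfrac14\le t\le\tfrac34,\ \operatorname{dist}(y_2,\tfrac16+\tfrac13\mathbb Z)\le d\big\},$$
and $G(B)$ is small.

*Step 4: Removing the error.* Put $\xi=(1+\mu B_1,B_\perp)$ and $\mathfrak h=\xi\cdot\nabla_\delta\times\xi$. For $Z=\nabla_\delta\times(\phi\xi)$ we have $\xi\cdot Z=\mathfrak h\phi$. This identity is recorded in [16] as an instance of Gromov's inversion of underdetermined operators [7]. It gives
$$G(B+Z)=G(B)+2\mathfrak h\phi+\mu Z_1^2+|Z_\perp|^2. \tag{3.8}$$

For $B^{\rm tw}$, direct calculation gives $\mathfrak h=2\partial_2S/\sqrt{2-\mu S^2}$. By (3.2) and (3.6), for large $N$ the field $B$ has $\mathfrak h\ge d$ on the strips $\operatorname{dist}(y_2,\frac16+\frac13\mathbb Z)\le4d$.

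Let $\zeta$ be a cutoff equal to $1$ on $\Sigma$, supported in these strips and in $0<t<1$. Identifying $t=0$ with $t=1$, we apply Lemma 3.5 to
$$\phi=-\frac{G(B)}{2\mathfrak h}-\frac\zeta{2\mathfrak h}\big(\mu Z_1^2+|Z_\perp|^2\big).$$
The coefficients are bounded uniformly in all parameters, and the first term is small. For large $N$ we obtain a solution that is supported in $\Sigma$ and bounded in $C^2$. By (3.8), $B+Z$ satisfies both constraints everywhere. For $t<\frac14$ and $t>\frac34$ it corresponds to $m^a$ and $m^{a/3}$, respectively.

The energy in the $D_i$ was estimated in Step 1. Outside them, $B+Z$ is bounded in $C^1$. Since $a,h\ge w$, we have $w^2|\nabla m|^2+|m_\perp|^2\lesssim\mu$ there. ∎

**Closure layer.** When $r=w$, the state $m^a$ is a pure twist with $u=\lambda S_0^2$. We join it to the canted state over the height $h=N\Lambda^{1/2}w$. With $\theta=\theta(x_1/h)$, set
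$$u=\lambda\big((1-\theta^2)S_0^2(x_2/a)+\theta^2\big),\qquad m_2=\int_0^{x_2}\partial_1u,\qquad m_3=\sqrt{u(2-u)-m_2^2}.$$
This field is periodic and divergence-free. Since $\lambda a/h\le\lambda^{1/2}/N$, we have $|m_2|\lesssim\lambda^{1/2}\theta/N$. Hence $m_2^2\le\frac12u(2-u)$ for large $N$. Glaeser's inequality, applied to $u$, gives $w^2|\nabla m|^2+|m_\perp|^2\lesssim\lambda=\mu$. We now fix $N$.

### 3.4 Estimates

*Proof of Theorem 3.2 for $\lambda\le\lambda_0$.* Fix $c_0>0$ with $Nc_0^{3/2}\le\frac14$. Choose $a_0$ with $\ell/a_0\in\mathbb N$ such that $r_0=\lambda^{1/2}a_0$ satisfies
$$\tfrac12c_0(w/\Lambda)^{1/3}\le r_0\le c_0(w/\Lambda)^{1/3}.$$
If $r_0<3w$, then $w^{2/3}\Lambda^{1/3}\gtrsim1$, and the canted state suffices. Otherwise we increase $w$ by a factor less than $3$, so that $r_0=3^nw$ with $n\ge1$.

Put $r_k=3^{-k}r_0$ and $h_k=N\Lambda^{1/2}r_k^{3/2}w^{-1/2}$. Then $\sum_{k\le n}h_k\le2h_0\le\frac12$. Starting at $x_1=\frac12$, we stack a layer of $m^{a_0}$, then $n$ refinement layers, and then the closure layer, which ends at $x_1=1$.

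In the other half of the plate we use $(m_1,-m_2,m_3)(1-x_1,x_2,-x_3)$. This transformation preserves both constraints and leaves $m^{a_0}$ invariant. The resulting map is charge-free, and
$$\ell^{-2}F_w[m]\lesssim\frac{\lambda w}{r_0}+\sum_{k=0}^nh_k\frac{\lambda w}{r_k}\lesssim\frac{\lambda w}{r_0}\sim w^{2/3}\lambda\Lambda^{1/3}.\qquad∎$$

*Proof of Theorem 3.2 for $\lambda>\lambda_0$.* Note that $\ell\ge w^{1/3}$. Choose $a\in[\frac12c_1w^{1/3},c_1w^{1/3}]$ with $\ell/a\in\mathbb N$, where $c_1$ is a small constant. Take $\chi$ and $\Psi$ from Lemma 3.4 with $\phi=\lambda/2$, and put
$$\nu=\min\{1,(2w/z)^{2/3}\},\qquad\psi=2a(1-\nu)\Psi(x_1,x_2/a).$$
Outside the plate set $\nu=1$ and $\psi=0$. The planar field $\hat m=(1-\lambda-\partial_2\psi,\partial_1\psi)$ is divergence-free and satisfies
$$1-\hat m_1=\nu\lambda+2(1-\nu)\chi\in[\lambda_0\nu,\,2-\nu],\qquad|\hat m_2|\lesssim c_1\nu^{1/2}.$$

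Let $(m_1,m_2)$ be the mollification of $\hat m$ over discs of radius $w$. Then $m_1=1-\lambda$ on $\partial\Omega$. The function $\nu$ varies by a bounded factor on each such disc. For small $c_1$ it follows that $1-m_1^2-m_2^2\gtrsim\nu$. Setting $m_3=(1-m_1^2-m_2^2)^{1/2}$ gives a charge-free map.

By Glaeser's inequality, the energy density is $\lesssim1$ everywhere. This suffices for $z\le4w$, where $\nu\sim1$. For $z>4w$ the interfaces have bounded slope. The points within distance $w$ of them therefore fill a fraction $\lesssim w/(az^{2/3})\sim\nu$ of each slice. At all other points,
$$m_3^2\sim\nu,\qquad w|\nabla m_1|\lesssim\nu,\qquad|m_2|+w|\nabla m_2|\lesssim\nu^{1/2},$$
so the density is $\lesssim\nu$. Hence $\ell^{-2}F_w[m]\lesssim\int_0^1\nu\lesssim w^{2/3}$. ∎

### 3.5 Upper bounds for all quality factors

*Proof of Theorem 3.1.* The lower bound is Proposition 3.7. For $Q\le1$, the three terms in (1.2) are achieved by the saturated state, the canted state and the map of Theorem 3.2.

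Let $Q>1$. Then $\gamma\sim1$ and $\lambda^2\lesssim\gamma\lambda$, so only the third term needs a construction. Take $m$ from Theorem 3.2 with $\varepsilon$ in place of $w$. We sharpen its walls. For $c\in(-\frac12,0)$ put
$$\alpha=\pi\min\{1,2Q(m_1-c)_+\},\qquad m^c=(-\cos\alpha,\sin\alpha,0).$$
Then $|m^c-m|\lesssim|m_\perp|$. Since $m$ is charge-free, the stray field energy of $m^c$ is $\lesssim\int|m_\perp|^2$.

The exchange and anisotropy densities of $m^c$ vanish unless $c<m_1<c+1/(2Q)$. In that case $|m_1|<\frac12$, and they are $\lesssim Q(\varepsilon^2|\nabla m|^2+|m_\perp|^2)$. At a given point this happens for a set of $c$ of measure at most $1/(2Q)$. Averaging over $c$, we find a value with
$$\mathcal E[m^c]\lesssim F_\varepsilon[m]\lesssim\ell^2\varepsilon^{2/3}\lambda\Lambda^{1/3}.\qquad∎$$

## 4 Reduced energy and the leading order constant

Fix $\lambda\in(0,1]$. Let $C$ be the square $(0,P)^2$ or the torus of side $P$. For $\sigma:(0,1)\times C\to\{\pm1\}$ and $j\in L^2((0,1)\times C;\mathbb R^2)$, consider
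$$E_*[\sigma,j]=\int_0^1\!\!\int_C\big(|\nabla_y\sigma|+|j|^2\big),$$
subject to
$$\partial_t\big((\sigma-1+\lambda)\chi_{(0,1)}\big)+\nabla_y\cdot\big(j\chi_{(0,1)}\big)=0\quad\text{in }\mathcal D'(\mathbb R\times C). \tag{4.1}$$
This problem contains neither $Q$ nor $\varepsilon$. For $\lambda=1$ it is, up to normalization, the limit model of [14]. Let $f_P^{\rm sq}$ and $f_P^{\rm per}$ be the infima of $P^{-2}E_*$ on the square and on the torus.

**Theorem 4.1.** *As $P\to\infty$, $f_P^{\rm sq}$ and $f_P^{\rm per}$ have a common limit $f(\lambda)$. Let $Q_0>0$. If $\varepsilon\to0$, $Q\ge Q_0$ and $\ell\varepsilon^{-1/3}\to\infty$, then*
$$\frac{\bar{\mathcal E}}{\gamma^{1/3}\varepsilon^{2/3}}\to f(\lambda).$$

In physical units this is (1.3). Theorem 3.1 then shows that $f(\lambda)\sim\lambda\Lambda^{1/3}$.

The theorem follows from Lemma 4.2 and Propositions 4.3 and 4.4. The overall scheme is that of [14]. At finite $Q$ there is an additional difficulty: the magnetization inside the walls is large enough to contribute to the stray field at leading order. We must therefore fit nearly charge-free Bloch walls to an arbitrary pattern of finite energy.

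**Lemma 4.2.** *Both $f_P^{\rm sq}$ and $f_P^{\rm per}$ converge to $f:=\sup_Pf_P^{\rm sq}<\infty$.*

*Proof.* In Lemma 3.4 take $\phi=\lambda/2$ and a period $a\in[\frac12,1]$ dividing $P$. Then $\sigma=1-2\chi$ and $j=2a\,\partial_t\Psi\,e_2$ show that $f_P^{\rm sq}\le f_P^{\rm per}\lesssim1$ for $P\ge1$. Restriction to subsquares gives $\liminf_{P'\to\infty}f_{P'}^{\rm sq}\ge f_P^{\rm sq}$. Hence $f_P^{\rm sq}\to f<\infty$.

Now take $(\sigma,j)$ on the square with $E_*\le fP^2+1$. By (4.1), $\int_0^1j\,dt$ is divergence-free. Subtracting it does not increase the energy, so we may assume it vanishes. By Fubini's theorem there is a concentric square $C'$ of side $P-O(P^{3/4})$ on whose boundary $j\cdot\nu$ is the outward flux and
$$\int_0^1\!\!\int_{\partial C'}|j|^2\lesssim P^{5/4}.$$

Divide the sides of $C'$ into equal segments $I$ of length $D\sim P^{1/2}$. To each segment attach an exterior square of side $D$, in which we prescribe the mean magnetization
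$$\bar\sigma(t)=1-\lambda+D^{-2}\int_0^t\!\!\int_Ij\cdot\nu .$$
It equals $1-\lambda$ at $t=0$ and $t=1$, and differs from this value by $O(P^{-1/8})$. So it lies in $[-1,1]$ for large $P$.

A Neumann problem in the attached square gives a field with divergence $-\bar\sigma'$, with the given flux through $I$, and with no other boundary flux. By the trace and Poincaré inequalities, its squared norm on a slice is $\lesssim D\int_I|j|^2$. We fill the square with the stripes of Lemma 3.4 for $\phi=(1-\bar\sigma)/2$, with a period in $[\frac12,1]$ dividing $D$. We add their field, which has no boundary flux. The total cost of the square, including jumps on its boundary, is
$$\lesssim D^2+D\int_0^1\!\!\int_I|j|^2.$$

Fill the four corner squares with stripes for $\phi=\lambda/2$. We obtain a pattern on a square of side $P(1+o(1))$, with no boundary flux and with energy at most $fP^2+O(P^{7/4})$. It extends periodically. A horizontal dilation by a factor $1+o(1)$ gives $f_P^{\rm per}\le f+o(1)$. ∎

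From now on $r=(\varepsilon/\gamma)^{1/3}$, so that $\gamma^{1/3}\varepsilon^{2/3}=\gamma r^2=\varepsilon/r$.

**Proposition 4.3.** *If $r\to0$, with $Q$ and $\ell$ arbitrary, then $\liminf\bar{\mathcal E}/(\gamma r^2)\ge f$.*

*Proof.* Take a sequence of maps $m$ along which $\mathcal E[m]/(\ell^2\gamma r^2)$ has a finite limit, and fix $P$. After a translation, the energy per unit area above the square $(0,rP)^2$ is at most $\ell^{-2}\mathcal E[m]$. We use the variables $(t,y)=(x_1,x_\perp/r)$.

Let $\sigma_r$ be $m_1$ truncated at $\pm\sqrt{1-r}$. Extend $m_\perp$ by zero outside the plate, and put
$$j_r=r^{-1}\big(m_\perp\chi_{\{|m_\perp|^2\le r\}}+v_\perp\big),\qquad k_r=r^{-1}m_\perp\chi_{\{|m_\perp|^2>r\}}.$$
Apply the first inequality in (2.2) where $|m_\perp|^2>r$, and the second with $m_\perp$ replaced by $m_\perp\chi_{\{|m_\perp|^2\le r\}}$. This gives
$$\int|\nabla_y\sigma_r|+\int|j_r|^2\le\frac{P^2\,\mathcal E[m]}{\ell^2\gamma r^2}. \tag{4.2}$$
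Moreover $\|m_\perp\|+\|v_1\|=O(r)$. Hence $k_r$ is bounded in $L^2$ and is $O(r^{1/2})$ in $L^1$. Equation (2.1) becomes
$$\partial_t\big((\sigma_r-1+\lambda)\chi_{(0,1)}+g_r\big)+\nabla_y\cdot(j_r+k_r)=0,\qquad g_r\to0\text{ in }L^2.$$

Horizontal mollifications of $\sigma_r+g_r$ at a fixed scale are therefore bounded in $H^1_{\rm loc}$. By (4.2), the mollifications of $\sigma_r$ approximate $\sigma_r$ in $L^1_{\rm loc}$, uniformly in $r$. Along a subsequence, $\sigma_r\to\sigma$ in $L^1$ with $|\sigma|=1$, and $j_r\rightharpoonup j$ in $L^2$.

For $t\notin(0,1)$ the limit $j$ is divergence-free and may be replaced by zero. Then (4.1) holds on the square. By (4.2) and lower semicontinuity, the limit of $\mathcal E[m]/(\ell^2\gamma r^2)$ is at least $f_P^{\rm sq}$. Let $P\to\infty$. ∎

**Proposition 4.4.** *Under the assumptions of Theorem 4.1, $\limsup\bar{\mathcal E}/(\gamma r^2)\le f_P^{\rm per}$ for every $P$.*

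*Proof.* Fix a periodic pair $(\sigma,j)$ of finite energy, and put $p=P^{-2}\int|\nabla_y\sigma|$. Extend $\sigma$ by $1$ and $j$ by $0$ for $t\notin(0,1)$. Changing $r$ by a factor $1+o(1)$, we may assume $\ell/(rP)\in\mathbb N$. Then
$$Qw/r\simeq\gamma r^2/2,\qquad w\lesssim r^3. \tag{4.3}$$

*Step 1: Vertical variations are negligible.* We claim that
$$\|\sigma(\cdot+\tau,\cdot)-\sigma\|_{L^1}=o(\tau^{2/3})\quad\text{as }\tau\to0. \tag{4.4}$$
Layers of thickness $\tau$ at the faces contribute $O(\tau)$. Elsewhere we use that the difference takes only the values $0$ and $\pm2$, so its $L^1$ norm is half its squared $L^2$ norm. Comparing it with its horizontal mollification at scale $\eta$, we bound this by a constant times
$$\eta\int|\nabla_y\sigma|+\tau^2\|\nabla_y\cdot j_\eta\|^2.$$
Smooth fields are dense in $L^2$, so $\eta\|\nabla_y\cdot j_\eta\|\to0$ as $\eta\to0$. Taking $\eta$ to be an arbitrarily small multiple of $\tau^{2/3}$ proves (4.4).

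For $\alpha\in(0,1)$ let $t_k=(k+\alpha)r^3$, and put $s(x)=\sigma(t_k,x_\perp/r)$ for $t_k\le x_1<t_{k+1}$. Let $\langle\cdot\rangle$ denote $\ell^{-2}\int_{\mathbb R\times T}$, averaged over $\alpha$. By (4.4),
$$\langle|s-\sigma(x_1,x_\perp/r)|^2\rangle=o(r^2),\qquad\langle|\partial_1s|\rangle=o(1/r),\qquad\langle|\nabla_\perp s|\rangle=p/r. \tag{4.5}$$

*Step 2: At scale $w$ the interfaces are vertical planes.* Let $\Phi$ be a functional on $\{\pm1\}$-valued functions on a fixed ball $\{|z|<\varrho\}\subset\mathbb R^3$. Assume that $\Phi$ is Lipschitz in $L^1$ and vanishes on the two constants. Assume also that
$$I_\Phi=\int_{\mathbb R}\Phi\big(z\mapsto\operatorname{sign}(z\cdot\nu+b)\big)\,db$$
is the same for all horizontal unit vectors $\nu$. We claim that
$$\frac rw\big\langle\Phi\big(s(x+w\,\cdot)\big)\big\rangle\to\frac p2I_\Phi. \tag{4.6}$$

By (4.5), replacing $s(x+wz)$ by $s(x_1,x_\perp+wz_\perp)$ changes the left side by $o(1)$. After averaging over $\alpha$, it remains to treat each slice $\varsigma=\sigma(t,\cdot)$ and integrate in $t$.

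Put $\eta=w/r$ and $\Phi_\eta(y)=\Phi(z\mapsto\varsigma(y+\eta z_\perp))$. Let $M_\eta(y)$ be $\eta^{-1}$ times the mass of $|\nabla\varsigma|$ in the disc of radius $\varrho\eta$ about $y$. Poincaré's inequality gives $|\Phi_\eta|\le CM_\eta$. By Fubini's theorem,
$$\frac1\eta\int\Phi_\eta\,dy=\int\bigg(\int_{|\xi|<\varrho}\frac{\Phi_\eta}{M_\eta}(y+\eta\xi)\,d\xi\bigg)d|\nabla\varsigma|(y).$$

De Giorgi's theorem [1, Theorem 3.59] states that at $|\nabla\varsigma|$-a.e. point the blow-ups of $\varsigma$ converge in $L^1_{\rm loc}$ to the sign function of a half-plane. Their total variation measures converge weakly to that of the limit. If $\nu$ is the normal, the inner integrand therefore tends to
$$\frac{\Phi(\operatorname{sign}(z\cdot\nu+b))}{4\sqrt{\varrho^2-b^2}},\qquad b=\xi\cdot\nu.$$
Its integral over $|\xi|<\varrho$ is $I_\Phi/2$. Dominated convergence in $\xi$, $y$ and $t$ proves (4.6).

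*Step 3: Bloch walls.* Fix $\kappa\in(0,1)$. The Bloch wall has $\int(\vartheta'^2+\sin^2\vartheta)=4$. We can therefore choose a smooth profile $\vartheta$, equal to $\pi$ for $b\le-R$ and to $0$ for $b\ge R$, for which this integral is at most $4(1+\kappa)$.

Let $\omega$ be a radial mollifier that is positive exactly on $\{|z|<R+1\}$. Put $g(b)=\int\omega(z)\operatorname{sign}(z_2+b)\,dz$, so that $g'>0$ on $[-R,R]$. Define smooth functions $\alpha_1,\alpha_2$ on $[-1,1]$, constant near the endpoints, by $\alpha_1(g)=\cos\vartheta$ and $\alpha_2(g)g'=\sin\vartheta$. With $s_w=\omega_w*s$, set
$$n=\alpha_1(s_w)e_1+\alpha_2(s_w)\,w\,e_1\times\nabla s_w,\qquad W=n-se_1.$$

Then $|n|+w|\nabla n|\le C$, where constants $C$ may now depend on $\kappa$, $\sigma$ and $j$. Also $n=\pm e_1$ outside $Z=\{|s_w|\le g(R)\}$. If $s=\operatorname{sign}(x\cdot\nu)$ with $\nu$ horizontal, then $n=\cos\vartheta\,e_1+\sin\vartheta\,e_1\times\nu$. In this case $|n|=1$ and $\nabla\cdot W=0$. Hence (4.6) gives
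$$\langle w^2|\nabla n|^2+|n_\perp|^2\rangle\le\big(2(1+\kappa)p+o(1)\big)\frac wr,\qquad\langle(|n|-1)^2\rangle=o\Big(\frac wr\Big),\qquad\langle\chi_Z\rangle\le C\frac wr. \tag{4.7}$$
For the last bound we took $\Phi=1-s_w^2$.

Next we show that the walls create almost no stray field. For $M\ge1$ put $W'=\omega_{w/M}*W$ and $W''=\omega_{Mw}*W'$. Since $|1-\hat\omega(\xi)|\le C|\xi|$, Plancherel's theorem yields
$$\|\mathbb PW\|\le\|W-W'\|+CMw\|\nabla\cdot W'\|+\|W''\|.$$
We estimate the three terms in turn.

- $W$ is bounded and $\langle|\nabla W|\rangle\le C\langle|\nabla s|\rangle\le C/r$. Thus $\langle|W-W'|^2\rangle\le Cw/(Mr)$.
- For $\Phi=|w\nabla\cdot W'|^2$ we have $I_\Phi=0$.
- For a planar wall, $W''$ is bounded by $C/M$ and supported in a layer of width $CMw$. So $\Phi=|W''|^2$ has $I_\Phi\le C/M$.

Applying (4.6) and then letting $M\to\infty$, we obtain
$$\langle|\mathbb PW|^2\rangle=o(w/r)=o(r^2). \tag{4.8}$$

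*Step 4: Unit length.* We use the averaged projection of Hardt, Kinderlehrer and Lin [8]. Let $\zeta$ be a cutoff equal to $1$ on the ball of radius $\frac12$ and supported in the ball of radius $\frac34$. For $|c|<\frac14$ put
$$n^c=\frac{n-\zeta(n)c}{|n-\zeta(n)c|}.$$
Then $|\nabla n^c|\le C|\nabla n|/|n-c|$ and $|n^c-n|\le C\,\big||n|-1\big|$. Since $|c|^{-2}$ is locally integrable in $\mathbb R^3$, the average of $w^2|\nabla n^c|^2$ over $c$ is bounded pointwise. By Sard's theorem, $n^c$ has only finitely many singular points for a.e. $c$, so $n^c\in H^1(\Omega)$ for a.e. $c$.

From now on $\langle\cdot\rangle$ includes the average over $c$. For each $\kappa'\in(0,\frac14)$, the set where $\big||n|-1\big|>\kappa'$ has mean measure $o(w/r)$ by (4.7). Outside this set, $n^c=n/|n|$, and the energy density grows by at most the factor $(1-\kappa')^{-2}$. Hence the first bound in (4.7) also holds for $n^c$, and $\langle|n^c-n|^2\rangle=o(r^2)$.

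*Step 5: Tilting the domains.* Choose a smooth periodic field $J$, compactly supported in $0<t<1$, with $\|J-j\|\le\kappa P$. Evaluating $J$ at $(x_1,x_\perp/r)$, put
$$m=\frac{n^c+\beta J}{|n^c+\beta J|}\quad\text{in }\Omega,\qquad\beta=(1-\gamma)r.$$
Outside $Z$ the vectors $n^c$ and $J$ are orthogonal. Therefore
$$|m-n^c-\beta J|\le C(r^2+r\chi_Z),\qquad|\nabla m|\le(1+Cr)|\nabla n^c|+C,$$
$$|m_\perp|^2\le(1+Cr)\big(|n_\perp^c|^2+\beta^2|J|^2\big)+Cr\chi_Z.$$
Note that $Q\beta^2=\gamma(1-\gamma)r^2$. By (4.3) and (4.7), the mean of $\ell^{-2}QF_w[m]$ is at most
$$\gamma r^2\big((1+\kappa)p+(1-\gamma)P^{-2}\|J\|^2\big)+o(r^2).$$

The field $((\sigma-1+\lambda)e_1+rj)\chi_\Omega$, evaluated at $(x_1,x_\perp/r)$, is divergence-free by (4.1). Subtracting it from $(m-(1-\lambda)e_1)\chi_\Omega$ leaves $\beta J-rj+W$, up to an error of mean square $o(r^2)$. Here we used (4.5), and the fact that outside $\Omega$ the bounded field $W$ is supported within distance $Cr^3$ of the faces. By (4.8), the mean stray field energy per unit area is at most
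$$r^2P^{-2}\|(1-\gamma)J-j\|^2+o(r^2).$$

Some choice of $\alpha$ and $c$ has total energy no larger than the mean. Since $Q\ge Q_0$, we have $o(r^2)=o(\gamma r^2)$. As $\kappa\to0$, the two terms containing $J$ tend to $\gamma(1-\gamma)r^2P^{-2}\|j\|^2$ and $\gamma^2r^2P^{-2}\|j\|^2$. Their sum is $\gamma r^2P^{-2}\|j\|^2$. Thus $\limsup\bar{\mathcal E}/(\gamma r^2)\le P^{-2}E_*[\sigma,j]$. ∎

## 5 Transition from the saturated state

Let $\mathcal E_0$ be the energy at $\lambda=0$. The field $e_1\chi_\Omega$ is curl-free, so expanding the stray field term gives
$$\mathcal E[m]-\mathcal E[e_1]=\mathcal E_0[m]-2\lambda\int_\Omega u .$$
Consequently $e_1$ is the unique minimizer for $\lambda<\lambda_c$, and is not a minimizer for $\lambda>\lambda_c$, where
$$\lambda_c=\inf_{m\not\equiv e_1}\frac{\mathcal E_0[m]}{2\int_\Omega u}.$$
Testing with $m=-e_1$ shows that $\lambda_c\le1$.

**Theorem 5.1.** *Let $\varepsilon,Q>0$, let $\lambda_*$ be given by (1.4), and let $\ell\ge\ell_*(\lambda_*)$. Then $\lambda_c\sim\lambda_*$.*

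*Proof.* Write $X=\gamma\varepsilon^2$.

*Step 1: Upper bound.* Let $\lambda=C\lambda_*$ with $C\ge2$. If $\lambda>1$, then $\lambda_c\le\lambda$. Otherwise Theorem 3.1 gives
$$\bar{\mathcal E}\lesssim\lambda\min\{\gamma,(X\Lambda)^{1/3}\}\lesssim\lambda\lambda_*,$$
with constants independent of $C$. For the second inequality, note that if $\lambda_*\ne\gamma$, then $\lambda\ge X^{1/3}$ and hence $\Lambda\lesssim\ln(2+1/X)$. For large $C$ we get $\bar{\mathcal E}<\lambda^2$, so $\lambda_c\le\lambda$.

*Step 2: Lower bound.* Let $m\not\equiv e_1$ and $\kappa=\mathcal E_0[m]/\int_\Omega u$. We may assume $\kappa\le c\gamma$ for a small constant $c$, since otherwise $\kappa\gtrsim\lambda_*$. Put $U(t)=\int_Tu(t,\cdot)$.

The slices with $U(t)<\frac12\int_\Omega u$ carry at most half of $\int_\Omega u$. Those with $\mathcal E_0(t)>4\kappa U(t)$ carry at most a quarter. Choose a slice of neither kind, so that $\mathcal E_0[m]+\mathcal E_0(t)\le6\kappa U$.

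By (3.1), Lemma 3.6 applies with $r=\varepsilon/(32\kappa)$ and $M=\kappa^{-1/4}$. Lemma 3.3 with $\lambda=0$ then gives
$$1\lesssim\kappa^{1/2}+\frac{\kappa^3}{X|\ln\kappa|}.$$
For small $c$ it follows that $\kappa^3\gtrsim X|\ln\kappa|$.

If $\kappa\le X^{1/6}$, then $|\ln\kappa|\gtrsim\ln(2+1/X)$, and so $\kappa\gtrsim\lambda_*$. If $\kappa>X^{1/6}$, then $X<1$ and $\kappa>X^{1/6}\gtrsim\lambda_*$. ∎
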